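\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\iy}{\infty}

\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newenvironment{rem}
{\par\medskip\refstepcounter{theo}\noindent\textbf{Remark \thetheo}\ }
{\par\hfill$\square$\par\medskip}
\newenvironment{proof}
{\par\medskip\noindent\textbf{Proof}\par\smallskip\noindent}
{\par\hfill$\blacksquare$\par\medskip}

\title{Strong stationary times on the line without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Miclo's integral criterion for a positive recurrent diffusion on $\RR$ to have a strong stationary time from every initial distribution. The criterion says that the mean time needed to reach the origin is bounded in the starting point. By reversibility, this forces the transition density at a fixed time to be at least $1/2$ everywhere, and a strong stationary time is then the first success in a sequence of fair trials. The converse is obtained by reversing time once. No dual process, coupling or spectral theory is needed. The argument also determines the best worst-case expectation of a strong stationary time up to universal factors, and it applies to arbitrary scale functions and speed measures.
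\end{abstract}

\section{Introduction}

Strong stationary times, which go back to Aldous and Diaconis \cite{AD}, stop a Markov process exactly at equilibrium, in such a way that the time of stopping says nothing about the position. Diaconis and Fill \cite{DF} showed how to obtain them as absorption times of intertwined dual chains. Miclo \cite{Miclo} carried this construction over to the real line and used it to characterize the diffusions having a strong stationary time from every initial distribution. The purpose of this note is to prove his characterization directly, by looking at the hitting time of a single point.

\medskip
We keep the setting of \cite{Miclo}. Let $X=(X_t)_{t\geq0}$ be a diffusion on $\RR$ with generator
\[
L\ :=\ a\partial^2+b\partial ,
\]
where $a>0$ and $b$ are smooth. For $x\in\RR$, put
\[
c(x):=\int_0^x\frac{b(y)}{a(y)}\,dy,\qquad
s(x):=\int_0^x e^{-c(y)}\,dy,\qquad
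m:=\int_\RR\frac{e^{c(y)}}{a(y)}\,dy .
\]
Throughout, $X$ is assumed to be positive recurrent, which means that
\begin{equation}\label{rec}
m<+\iy\qquad\text{and}\qquad\lim_{x\to\pm\iy}s(x)=\pm\iy .
\end{equation}
Then $X$ does not explode, and its reversible probability is
\[
\mu(dx)\ :=\ \frac{e^{c(x)}}{m\,a(x)}\,dx .
\]
Stopping times may be randomized: they refer to any filtration $(\cF_t)_{t\geq0}$, on a possibly enlarged probability space, for which $X$ is still a Markov process with generator $L$. A finite stopping time $\tau$ is a \emph{strong stationary time} if $X_\tau$ has law $\mu$ and is independent of $\tau$. The criterion involves the quantities
\[
I_-:=\int_{-\iy}^0|s(x)|\,\mu(dx),\qquad
I_+:=\int_0^{+\iy}s(x)\,\mu(dx),\qquad
I:=\max(I_-,I_+).
\]

\begin{theo}[Miclo \cite{Miclo}]\label{main}
The positive recurrent diffusion $X$ admits a strong stationary time for every initial distribution if and only if $I<+\iy$.
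\end{theo}

The proof in \cite{Miclo} is the only one we know of. It builds a degenerate diffusion on the segments of $[-\iy,+\iy]$, starts it from singletons with the help of a Bessel process, and studies its explosion by comparison arguments. It then intertwines the two semi-groups and couples the two processes by a limit of discrete skeletons. None of these steps is needed below.

Apart from It\^o's formula and the strong Markov property, we use one classical fact (It\^o and McKean \cite[Section 4.11]{IM}). A regular one-dimensional diffusion has a jointly continuous and symmetric transition density with respect to its speed measure. The speed measure being here a multiple of $\mu$, there is a continuous function $(t,x,y)\mapsto p_t(x,y)\geq0$ on $(0,+\iy)\times\RR^2$ such that
\begin{equation}\label{dens}
\PP_x[X_t\in dy]=p_t(x,y)\,\mu(dy)\qquad\text{and}\qquad p_t(x,y)=p_t(y,x),
\end{equation}
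where the index $x$ indicates the starting point. This holds whether or not $I$ is finite, and no estimate on $p$ is assumed.

\medskip
Write $T_y:=\inf\{t\geq0:X_t=y\}$ and $T:=T_0$. A classical computation, recalled in the next section, gives $\sup_x\EE_x[T]=mI$. The whole proof of the direct implication rests on the inequality
\[
p_t(x,y)\ \geq\ 1-\frac{\EE_x[T]+\EE_y[T]}{t},
\]
which leads to an explicit stopping rule.

\begin{pro}\label{direct}
Assume that $I<+\iy$ and let $\delta:=4mI$. Let $(U_n)_{n\geq1}$ be independent uniform variables on $[0,1]$, independent of $X$, and define
\[
N:=\inf\big\{n\geq1\,:\,2\,U_n\,p_\delta(X_{(n-1)\delta},X_{n\delta})\leq1\big\}.
\]
For every initial distribution, $\tau:=N\delta$ is a strong stationary time, and $\EE[\tau]=8mI$.
\end{pro}

For the converse it is enough to consider, as in \cite{Miclo}, the conditionings $\mu_-$ and $\mu_+$ of $\mu$ on $\RR_-$ and $\RR_+$.

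\begin{pro}\label{converse}
If $X$ started from $\mu_-$ admits a strong stationary time, then $I_+<+\iy$. If $X$ started from $\mu_+$ admits one, then $I_-<+\iy$.
\end{pro}

Theorem \ref{main} is the conjunction of these two propositions.

\begin{rem}
The ingredients have precedents. The lower bound on $p$ (Lemma \ref{key}) is the diffusion version of the ``double hitting time'' bound that Hermon, Lacoin and Peres \cite{HLP} used for finite reversible chains in their study of cutoff; see also Hermon and Peres \cite[Lemma 3.2]{HP}. Turning a minorization into a stopping time by independent trials is the splitting device of Athreya and Ney \cite{AN} and Nummelin \cite{Num}. The link between such minorizations and strong stationary times, including inequality \eqref{sep} below, is due to Aldous and Diaconis \cite{AD}. Integrals such as $I_+$ appear in Mao's criterion \cite{Mao} for the strong ergodicity of one-dimensional diffusions. Our contribution is to show that the double hitting time bound and one time reversal are enough for Theorem \ref{main}.

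Neighbouring results have been obtained through duality. Gong and Mao \cite{GM} showed that, for birth and death processes on $\mathbb{Z}_+$, strong ergodicity is equivalent to uniform convergence in separation. Fill and Lyzinski \cite{FL} constructed duals of diffusions on compact intervals. Copros \cite{Copros} proved the analogue of Theorem \ref{main} for walks on discrete graphs with finitely many infinite branches. Duality gives more than existence: the time built in \cite{Miclo} is stochastically minimal for certain initial distributions, a property we do not claim for ours.
\end{rem}

The note is organized as follows. Mean hitting times are computed in Section \ref{S2}. Proposition \ref{direct} is proved in Section \ref{S3} and Proposition \ref{converse} in Section \ref{S4}. Section \ref{S5}, which is not needed for Theorem \ref{main}, collects some by-products.

\section{Hitting times of the origin}\label{S2}

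This section explains the meaning of $I$. The formula is standard (see Karlin and Taylor \cite[Chapter 15]{KT}), and its proof is included for completeness.

\begin{lem}\label{hit}
For $x\geq0$, we have
\[
\EE_x[T]\ =\ u(x)\ :=\ m\int_0^x\mu([y,+\iy))\,e^{-c(y)}\,dy .
\]
Moreover $\sup_{x\geq0}\EE_x[T]=mI_+$ and $\sup_{x\leq0}\EE_x[T]=mI_-$.
\end{lem}

\begin{proof}
Since $L=ae^{-c}\partial\, e^{c}\partial$, we have $Lu=-1$ and $Ls=0$. For $r>x$, the function $u-\frac{u(r)}{s(r)}s$ therefore solves $Lv=-1$ on $[0,r]$ and vanishes at both ends. By It\^o's formula,
\[
\EE_x[T\wedge T_r]\ =\ u(x)-\frac{u(r)}{s(r)}\,s(x).
\]
Let $r\to+\iy$. Then $T_r\uparrow+\iy$, because $X$ does not explode. Also $u(r)/s(r)\to0$, because $s(r)\to+\iy$ and $u'(r)/s'(r)=m\,\mu([r,+\iy))\to0$. Hence $\EE_x[T]=u(x)$. By Fubini's theorem, $u(x)$ increases to $mI_+$ as $x\to+\iy$. The last assertion follows by considering $-X$.
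\end{proof}

\section{Construction of a strong stationary time}\label{S3}

We now prove Proposition \ref{direct}, starting with the lower bound on the transition density.

\begin{lem}\label{key}
Let $x,y\in\RR$ and $t>0$. Let $T^x$ and $T^y$ be independent variables, distributed as $T$ under $\PP_x$ and $\PP_y$ respectively. Then
\[
p_t(x,y)\ \geq\ \PP[T^x+T^y<t]\ \geq\ 1-\frac{\EE_x[T]+\EE_y[T]}{t}.
\]
\end{lem}

\begin{proof}
For any stopping time $\sigma$, we have
\begin{equation}\label{markov}
p_t(x,y)\ \geq\ \EE_x\big[p_{t-\sigma}(X_\sigma,y)\,\un_{\{\sigma<t\}}\big].
\end{equation}
Indeed, by the strong Markov property, the right-hand side is a density of $\PP_x[X_t\in dy,\ \sigma<t]$ with respect to $\mu(dy)$. So \eqref{markov} holds for $\mu$-almost every $y$, hence on a dense set. It extends to all $y$, since the left-hand side is continuous in $y$ and the right-hand side is lower semi-continuous by Fatou's lemma.

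We apply \eqref{markov} three times. With $\sigma=t/2$, symmetry and the Cauchy--Schwarz inequality give, for all $t>0$,
\[
p_t(0,0)\ \geq\ \int p_{t/2}(0,z)^2\,\mu(dz)\ \geq\ \Big(\int p_{t/2}(0,z)\,\mu(dz)\Big)^2\ =\ 1 .
\]
With $\sigma=T$, it follows that for all $t>0$,
\[
p_t(0,y)\ =\ p_t(y,0)\ \geq\ \EE_y\big[p_{t-T}(0,0)\,\un_{\{T<t\}}\big]\ \geq\ \PP[T^y<t].
\]
With $\sigma=T$ again, we conclude that
\[
p_t(x,y)\ \geq\ \EE\big[p_{t-T^x}(0,y)\,\un_{\{T^x<t\}}\big]\ \geq\ \PP[T^y<t-T^x].
\]
The second bound of the lemma is Markov's inequality.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{direct}}\par\smallskip\noindent
By Lemmas \ref{hit} and \ref{key}, for all $x,y\in\RR$,
\[
p_\delta(x,y)\ \geq\ 1-\frac{2mI}{\delta}\ =\ \frac12 .
\]
Let $\cF_t$ be generated by $(X_r)_{r\leq t}$ and by the $U_n$ with $n\delta\leq t$. For this filtration, $X$ is Markovian and $\tau$ is a stopping time. Let $A$ be a Borel set. Given $\cF_{(n-1)\delta}$, and writing $x$ for $X_{(n-1)\delta}$, the probability that $X_{n\delta}\in A$ and $2U_np_\delta(x,X_{n\delta})\leq1$ is
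\[
\int_A\frac1{2p_\delta(x,y)}\;p_\delta(x,y)\,\mu(dy)\ =\ \frac{\mu(A)}2 ,
\]
where we used that $1/(2p_\delta)\leq1$. Since $\{N\geq n\}\in\cF_{(n-1)\delta}$, we get
\[
\PP[N=n,\ X_{n\delta}\in A]\ =\ \PP[N\geq n]\,\frac{\mu(A)}2 .
\]
The choice $A=\RR$ shows that $\PP[N\geq n]=2^{1-n}$. Thus $N$ is a.s.\ finite, with mean $2$, and
\[
\PP[\tau=n\delta,\ X_\tau\in A]\ =\ 2^{-n}\mu(A).
\]
This says that $X_\tau$ has law $\mu$ and is independent of $\tau$.
\par\hfill$\blacksquare$

\section{The converse implication}\label{S4}

Here reversibility is used in the opposite direction: if the diffusion reaches every tail of $\mu$ by a given time, then it can also come back from that tail by the same time.

\medskip\noindent\textbf{Proof of Proposition \ref{converse}}\par\smallskip\noindent
By symmetry, we only treat the first assertion. Let $\tau$ be a strong stationary time for $X$ started from $\mu_-$, and fix $t>0$ such that $\PP[\tau\leq t]\geq1/2$. Given $\tau$, the position $X_\tau$ has the invariant law $\mu$. So by the strong Markov property, for any Borel set $A$,
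\begin{equation}\label{sep}
\PP[X_t\in A]\ \geq\ \PP[X_t\in A,\ \tau\leq t]\ =\ \PP[\tau\leq t]\,\mu(A)\ \geq\ \frac{\mu(A)}2 .
\end{equation}
Take $A=[x,+\iy)$ with $x>0$. The symmetry of $p_t$ gives
\[
\mu(\RR_-)\,\PP[X_t\in A]\ =\ \int_{\RR_-}\PP_z[X_t\in A]\,\mu(dz)\ =\ \int_A\PP_y[X_t\leq0]\,\mu(dy)\ \leq\ \mu(A)\,\PP_x[T\leq t].
\]
The inequality holds because a path going from $y\geq x$ to $\RR_-$ has to visit $x$ and then $0$. Comparing with \eqref{sep} and dividing by $\mu(A)>0$, we obtain
\[
\forall\,x>0,\qquad\PP_x[T\leq t]\ \geq\ \varepsilon\ :=\ \mu(\RR_-)/2 .
\]
Started from $x>0$, the process stays positive before $T$. The Markov property at the multiples of $t$ thus yields $\PP_x[T>nt]\leq(1-\varepsilon)^n$ for all $n\geq0$, so that $\EE_x[T]\leq t/\varepsilon$. By Lemma \ref{hit},
\begin{equation}\label{quant}
mI_+\ \leq\ \frac{2t}{\mu(\RR_-)}\ <\ +\iy .
\end{equation}
\par\hfill$\blacksquare$\par\medskip

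This completes the proof of Theorem \ref{main}.

\section{Some by-products}\label{S5}

The previous arguments give a little more than Theorem \ref{main}. First, they are quantitative. Define
\[
t_*\ :=\ \sup_\nu\,\inf_\tau\,\EE[\tau],
\]
where $\nu$ runs over the initial distributions and $\tau$ over the corresponding strong stationary times, with $\inf\emptyset=+\iy$.

\begin{cor}
If the origin is placed at the median of $\mu$, then $mI/8\leq t_*\leq8mI$.
\end{cor}

\begin{proof}
The upper bound comes from Proposition \ref{direct}. Let $\tau$ be an integrable strong stationary time for $X$ started from $\mu_-$. Its mean is positive, since $\mu_-\neq\mu$. By Markov's inequality we may take $t=2\EE[\tau]$ in \eqref{quant}, which gives $mI_+\leq8\EE[\tau]$. The same argument applies to $\mu_+$ and $I_-$.
\end{proof}

Second, a single starting point decides the question for all initial distributions. For the Ornstein--Uhlenbeck process, where $I=+\iy$, the next result was obtained in \cite{Miclo} from the explicit Gaussian kernel.

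\begin{cor}
If $X$ admits a strong stationary time for one compactly supported initial distribution, for instance a Dirac mass, then $I<+\iy$.
\end{cor}

\begin{proof}
Choose $k>0$ such that $X_0\leq k$ a.s., and let $J:=[k,k+1]$. Choose $t$ as in Section \ref{S4}, so that \eqref{sep} holds, and let $A:=[x,+\iy)$ with $x>k+1$. The map $z\mapsto\PP_z[X_t\in A]$ is non-decreasing, as one sees by letting two independent copies of $X$ move together once they have met. Hence
\[
\frac{\mu(J)\mu(A)}2\ \leq\ \int_J\PP_z[X_t\in A]\,\mu(dz)\ =\ \int_A\PP_y[X_t\in J]\,\mu(dy)\ \leq\ \mu(A)\,\PP_x[T_{k+1}\leq t].
\]
As in Section \ref{S4}, it follows that $\EE_x[T_{k+1}]\leq2t/\mu(J)$. Then $\EE_x[T]=\EE_x[T_{k+1}]+u(k+1)$ is bounded for $x>k+1$, and $I_+<+\iy$ by Lemma \ref{hit}. The case of $I_-$ is symmetric.
\end{proof}

\begin{rem}
The smoothness of the coefficients was used only in Lemma \ref{hit}, and it can be dropped. Let $X$ be a regular conservative diffusion on $\RR$, with finite speed measure $M$ and with a scale function $s$ satisfying $s(0)=0$ and $s(\pm\iy)=\pm\iy$. Set $m:=M(\RR)$ and $\mu:=M/m$, and define $I_\pm$ as before. The measure $\mu$ has full support, and \eqref{dens} holds in this generality \cite[Section 4.11]{IM}. The speed measure is characterized by the formula (Revuz and Yor \cite[Chapter VII, Section 3]{RY})
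\[
\EE_x[T\wedge T_r]\ =\ \int_{(0,r)}s(x\wedge y)\Big(1-\frac{s(x\vee y)}{s(r)}\Big)\,M(dy),\qquad 0<x<r,
\]
and by its analogues on other intervals. Letting $r$ and then $x$ go to $+\iy$, monotone convergence gives $\sup_{x\geq0}\EE_x[T]=mI_+$, and similarly on $\RR_-$. Sections \ref{S3} and \ref{S4} then apply without change. So Theorem \ref{main} holds for all these diffusions, as was expected in Remark 2 of the arXiv version of \cite{Miclo}.
\end{rem}

\end{document}
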